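# A measure trichotomy for analytic ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every analytic ideal on $\omega$ is Katětov below the density zero ideal $\mathcal Z$, or has a restriction above the Solecki ideal $\mathcal S$, or has a restriction above $\mathrm{Fin}\times\mathrm{Fin}$. Hence an analytic ideal is an intersection of matrix summability ideals if and only if no restriction of it is above $\mathcal S$ or $\mathrm{Fin}\times\mathrm{Fin}$. It follows that Hrušák's Measure Dichotomy for analytic P-ideals holds for all $\mathbf\Pi^0_4$ ideals, which is optimal in the Borel hierarchy. For $F_{\sigma\delta}$ ideals no restriction is needed: exactly one of $\mathcal I\le_K\mathcal Z$ and $\mathcal S\le_K\mathcal I$ holds.

## 1. Introduction

Ideals live on countably infinite sets, are proper, and contain all finite sets. We identify $\mathcal P(\omega)$ with $2^\omega$ and $n$ with $\{0,\dots,n-1\}$, and write $A^c=\omega\setminus A$. A *restriction* of $\mathcal I$ is an ideal $\mathcal I|X=\mathcal I\cap\mathcal P(X)$ with $X\notin\mathcal I$. We write $\mathcal J\le_K\mathcal I$, and say that $\mathcal I$ is *above* $\mathcal J$, if there is a map $f$ between the underlying sets with $f^{-1}[A]\in\mathcal I$ for all $A\in\mathcal J$. We use the following ideals.

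- $\mathcal Z$ is the ideal of sets of asymptotic density zero.
- A *matrix ideal* is an ideal $\{A:\lim_n\sum_{i\in A}a_{n,i}=0\}$, where $(a_{n,i})$ is a nonnegative regular matrix.
- Let $\Omega$ be the set of clopen subsets of $2^\omega$ whose Haar measure $\lambda$ is $1/2$. The *Solecki ideal* $\mathcal S$ is the $F_\sigma$ ideal on $\Omega$ generated by the sets $\Omega_t=\{U\in\Omega:t\in U\}$, $t\in2^\omega$.
- $\mathrm{Fin}\times\mathrm{Fin}$ consists of the subsets of $\omega\times\omega$ with only finitely many infinite vertical sections.

### Known results

Filipów and Tryba [FT, Theorem 9.1] proved that an ideal is an intersection of matrix ideals if and only if all its restrictions are below $\mathcal Z$. This does not identify the obstructions to either condition. More is known for two classes.

- **Analytic P-ideals.** Hrušák's Measure Dichotomy [H] says that such an ideal is below $\mathcal Z$ or has a restriction above $\mathcal S$. By [H] and Tryba [T], it is an intersection of matrix ideals iff it is nonpathological iff no restriction of it is above $\mathcal S$.
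- **$F_\sigma$ ideals.** Answering [FT, Question 11.6], Leonetti [L, Theorem 1.2] proved that such an ideal is an intersection of matrix ideals iff it is an intersection of summable ideals iff it is nonpathological.

Here an analytic P-ideal, respectively an $F_\sigma$ ideal, is *nonpathological* if it equals $\{A:\lim_n\varphi(A\setminus n)=0\}$, respectively $\{A:\varphi(A)<\infty\}$, for a lower semicontinuous submeasure $\varphi$ that is a supremum of measures.

### New results

We determine the obstructions for all analytic ideals.

**Theorem A (measure trichotomy).** *If $\mathcal I$ is an analytic ideal, then at least one of the following holds:*

1. *$\mathcal I\le_K\mathcal Z$;*
2. *$\mathcal S\le_K\mathcal I|X$ for some $X\notin\mathcal I$;*
3. *$\mathrm{Fin}\times\mathrm{Fin}\le_K\mathcal I|X$ for some $X\notin\mathcal I$.*

**Theorem B.** *An analytic ideal is an intersection of matrix ideals if and only if none of its restrictions is above $\mathcal S$ or $\mathrm{Fin}\times\mathrm{Fin}$.*

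*For $\mathbf\Pi^0_4$ ideals, $\mathrm{Fin}\times\mathrm{Fin}$ can be omitted both here and in Theorem A. Thus the Measure Dichotomy holds for all $\mathbf\Pi^0_4$ ideals. It fails for a $\mathbf\Sigma^0_4$ ideal.*

For $F_{\sigma\delta}$ ideals, which include all $F_\sigma$ ideals and all analytic P-ideals, the dichotomy holds in a stronger form.

**Theorem C.** *If $\mathcal I$ is an $F_{\sigma\delta}$ ideal, then exactly one of $\mathcal I\le_K\mathcal Z$ and $\mathcal S\le_K\mathcal I$ holds.*

We also describe the analytic ideals that avoid $\mathcal S$ alone. *Iterated matrix ideals*, defined in Section 3, are obtained by iterating the upper limit in the definition of a matrix ideal.

**Theorem D.** *An analytic ideal is either above $\mathcal S$ or contained in an iterated matrix ideal, but not both. It is an intersection of iterated matrix ideals if and only if none of its restrictions is above $\mathcal S$.*

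Theorem D comes from Choquet's capacitability theorem. It allows us to prove $\mathcal S\le_K\mathcal I$ by induction on iterated upper limits (Section 4). The inductive step is carried out for $F_{\sigma\delta}$ ideals in Section 5 and for analytic ideals in Sections 6 and 7. Section 8 shows that Theorem A needs both obstructions, as well as the passage to restrictions.

## 2. The three critical ideals

The lemmas in this section are known, and we include proofs for completeness. A *mean* is a finitely supported probability measure on $\omega$. We also regard it as a linear functional on the real space $\ell_\infty$.

**Lemma 2.1** (cf. [MS, T]). *$\mathcal I\le_K\mathcal Z$ if and only if there are means $\mu_n$ with $\mu_n(B)\to0$ for all $B\in\mathcal I$.*

*Proof.* If $f$ witnesses $\mathcal I\le_K\mathcal Z$, let $\mu_n$ be the image under $f$ of the uniform measure on $n+1$.

Conversely, after repeating terms we may assume that $|\operatorname{supp}\mu_n|\le n$ for large $n$. By rounding, define $f$ on $J_n=[2^n,2^{n+1})$ so that
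$$\bigl|\,2^{-n}|f^{-1}[A]\cap J_n|-\mu_n(A)\bigr|\le 2^{-n}|\operatorname{supp}\mu_n|\quad\text{for all }A.$$
For $B\in\mathcal I$ we get $2^{-n}|f^{-1}[B]\cap J_n|\to0$, so $f^{-1}[B]\in\mathcal Z$. ∎

For a Borel probability measure $\nu$ on $\mathcal P(\omega)$, put $b_\nu(i)=\nu\{A:i\in A\}$. Recall that analytic sets are universally measurable. An analytic ideal $\mathcal I$ has the *Fubini property* if $\{i:b_\nu(i)>\varepsilon\}\in\mathcal I$ whenever $\nu(\mathcal I)=1$ and $\varepsilon>0$.

**Lemma 2.2** (Solecki [S]; Hrušák and Meza-Alcántara [HM]). *Let $\mathcal I$ be analytic and $X\notin\mathcal I$. Then $\mathcal S\le_K\mathcal I|X$ if and only if some $\nu$ satisfies $\nu(\mathcal I)=1$ and $\inf_{i\in X}b_\nu(i)>0$. In particular, $\mathcal I$ has the Fubini property if and only if none of its restrictions is above $\mathcal S$.*

*Proof.* Given a witness $f:X\to\Omega$, let $\nu$ be the image of $\lambda$ under $t\mapsto f^{-1}[\Omega_t]$. Then $\nu(\mathcal I)=1$ and $b_\nu=1/2$ on $X$.

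For the converse, replace $\nu$ by the law of the union of sufficiently many independent samples. Then condition on a compact subset of $\mathcal I$ of large measure. We may thus assume that $\operatorname{supp}\nu\subseteq\mathcal I$ and $b_\nu\ge3/4$ on $X$.

Fix $\eta_n\in(0,1)$ with $\prod_n(1-\eta_n)\ge2/3$. The measure $\nu$ is determined by the conditional probabilities $(r,1-r)$ of the values of coordinate $n$, given the earlier coordinates. Whenever $0<r<1$, replace $r$ by a dyadic rational $r'$ with $r'\ge(1-\eta_n)r$ and $1-r'\ge(1-\eta_n)(1-r)$. The resulting measure $\nu'$ has the same support, gives dyadic mass to every cylinder, and satisfies $b_{\nu'}\ge1/2$ on $X$.

Successively splitting $2^\omega$ into clopen sets of these dyadic masses gives a continuous $g:2^\omega\to\operatorname{supp}\nu$ that maps $\lambda$ to $\nu'$. For $i\in X$, choose $f(i)\in\Omega$ inside the clopen set $\{t:i\in g(t)\}$. Then $f^{-1}[\Omega_t]\subseteq g(t)\in\mathcal I$ for all $t$. ∎

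**Lemma 2.3.** *For $X\notin\mathcal I$, we have $\mathrm{Fin}\times\mathrm{Fin}\le_K\mathcal I|X$ if and only if $X=\bigcup_kX_k$ for some $X_k\in\mathcal I$ such that every subset of $X$ meeting each $X_k$ in a finite set belongs to $\mathcal I$.*

*Proof.* Given a witness $f$, take $X_k=f^{-1}[\{k\}\times\omega]$. Given the sets $X_k$, take $f(i)=(\min\{k:i\in X_k\},i)$. ∎

In particular, $\mathrm{Fin}\times\mathrm{Fin}\not\le_K\mathcal Z$. Indeed, $\mathcal Z$ is a P-ideal, so for any $X_k\in\mathcal Z$ there is $B\in\mathcal Z$ such that $B^c$ meets each $X_k$ in a finite set.

## 3. Iterated upper limits and a capacity

Let $\mathbb D$ be the smallest set of functions $\ell_\infty\to\mathbb R$ that contains all means and is closed under pointwise upper limits of sequences. Order $\mathbb D$ pointwise, and write $p(A)$ for $p(1_A)$. An *iterated matrix ideal* is an ideal
$$\mathcal N(p)=\{A:p(A)=0\},$$
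where $p\in\mathbb D$ vanishes on finite sets. Examples are $\mathcal Z$ and $\mathrm{Fin}\times\mathrm{Fin}=\mathcal N(\limsup_k\limsup_n\delta_{(k,n)})$.

**Lemma 3.1.** *Let $p\in\mathbb D$.*

*(a) The functional $p$ is sublinear, and $\inf x\le p(x)\le\sup x$ for $x\in\ell_\infty$. Hence $p$ is monotone and $p(A)+p(A^c)\ge1$.*

*(b) The map $A\mapsto p(A)$ is Borel, and $p(b_\nu)\le\int p(A)\,d\nu(A)$ for every Borel probability measure $\nu$ on $\mathcal P(\omega)$.*

*(c) For every $A$ there is $q\in\mathbb D$ with $q\le p$ and $q(A^c)=1-p(A)$.*

*(d) The infimum of a decreasing sequence in $\mathbb D$ belongs to $\mathbb D$.*

*Proof.* Statements (a)–(c) hold for means. Suppose they hold for each $p_n$, and let $p=\limsup_np_n$. Then (a) is immediate and (b) follows from Fatou's lemma. For (c), choose $n_0<n_1<\cdots$ with $p_{n_j}(A)\to p(A)$. Choose $q_j\le p_{n_j}$ with $q_j(A^c)=1-p_{n_j}(A)$, and put $q=\limsup_jq_j$. In (d), the infimum is the upper limit. ∎

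For $\mathcal H\subseteq\mathcal P(\omega)$ define
$$\gamma(\mathcal H)=\inf_{p\in\mathbb D}\ \sup_{A\in\mathcal H}p(A),\qquad\text{with }\gamma(\emptyset)=0.$$
The infimum is attained, by the upper limit of a minimizing sequence.

**Lemma 3.2.** *If $\mathcal K\subseteq\mathcal P(\omega)$ is nonempty and compact, then*
$$\gamma(\mathcal K)=\inf_{\mu\text{ a mean}}\ \max_{A\in\mathcal K}\mu(A).$$
*Moreover, some probability measure $\nu$ on $\mathcal K$ satisfies $b_\nu(i)\ge\gamma(\mathcal K)$ for all $i$.*

*Proof.* Let $c$ be the right-hand side. Clearly $\gamma(\mathcal K)\le c$. Apply the finite minimax theorem to the incidence matrix of the points $i<n$ and the sets $A\cap n$, $A\in\mathcal K$. This gives a probability measure $\nu_n$ on $\mathcal K$ with $b_{\nu_n}(i)\ge c$ for $i<n$. A weak cluster point $\nu$ of $(\nu_n)$ satisfies $b_\nu\ge c$ everywhere. By Lemma 3.1(a),(b), every $p\in\mathbb D$ satisfies $c\le p(b_\nu)\le\sup_{A\in\mathcal K}p(A)$. ∎

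**Proposition 3.3.** *An analytic ideal $\mathcal I$ is above $\mathcal S$ if and only if $\gamma(\mathcal I)>0$.*

*Proof.* If $\mathcal S\le_K\mathcal I$, then $\gamma(\mathcal I)>0$ by Lemmas 2.2 and 3.1(b).

For the converse, we check that $\gamma$ is a Choquet capacity. It is monotone and finite. Suppose $\mathcal H_0\subseteq\mathcal H_1\subseteq\cdots$, and let $p_n$ attain $\gamma(\mathcal H_n)$. Then $\limsup_np_n$ shows that $\gamma(\bigcup_n\mathcal H_n)\le\sup_n\gamma(\mathcal H_n)$. Finally, suppose $\mathcal K$ is nonempty and compact and $\gamma(\mathcal K)<r'<r$. By Lemma 3.2, $\mathcal K$ lies in an open set $\{A:\mu(A)<r'\}$ with $\mu$ a mean, and $\gamma$ is at most $r'$ on this open set.

By Choquet's theorem [K, 30.13], $\gamma(\mathcal I)$ is the supremum of $\gamma(\mathcal K)$ over compact $\mathcal K\subseteq\mathcal I$. If it is positive, Lemmas 3.2 and 2.2 give $\mathcal S\le_K\mathcal I$. ∎

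**Proof of Theorem D.** Since the infimum defining $\gamma$ is attained, the first assertion restates Proposition 3.3.

Suppose $\mathcal I$ is an intersection of ideals $\mathcal N(p)$, and let $\nu(\mathcal I)=1$. For each of these $p$, Lemma 3.1 gives $\varepsilon\,p(\{i:b_\nu(i)>\varepsilon\})\le p(b_\nu)=0$. So $\mathcal I$ has the Fubini property, and Lemma 2.2 applies.

Conversely, suppose no restriction of $\mathcal I$ is above $\mathcal S$, and let $X\notin\mathcal I$. The analytic ideal $\{A:A\cap X\in\mathcal I\}$ is not above $\mathcal S$, so it lies in some $\mathcal N(p)$. Then $\mathcal I\subseteq\mathcal N(p)$. Also $p(X^c)=0$, so $X\notin\mathcal N(p)$. ∎

In particular, $\mathcal S\not\le_K\mathcal Z$.

## 4. A covering lemma and an induction principle

**Lemma 4.1.** *Suppose $\mathcal I\not\le_K\mathcal Z$.*

*(a) For every sequence of means $(\mu_n)$, we have $\sup_{B\in\mathcal I}\limsup_n\mu_n(B)=1$.*

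*(b) If $\mathcal I\subseteq\bigcup_j\mathcal K_j$ with each $\mathcal K_j$ compact, then $\sup\{p(A):A\in\bigcup_j\mathcal K_j\}=1$ for every $p\in\mathbb D$.*

*Proof.* (a) For infinite $M\subseteq\omega$, put $\theta(M)=\sup_{B\in\mathcal I}\limsup_{n\in M}\mu_n(B)$. Suppose $\theta(\omega)<a<1$. Recursively choose $B_0\subseteq B_1\subseteq\cdots$ in $\mathcal I$ and infinite sets $\omega=M_0\supseteq M_1\supseteq\cdots$ such that
$$\mu_n(B_k)>\theta(M_k)-2^{-k}\quad\text{for all }n\in M_{k+1}.$$
Choose strictly increasing $n_k\in M_{k+1}$ with $\mu_{n_k}(B_k)<a$. For $B\in\mathcal I$ and $k\ge j$,
$$\mu_{n_k}(B\setminus B_k)\le\mu_{n_k}(B\cup B_j)-\mu_{n_k}(B_j).$$
As $k\to\infty$, the upper limit of the right side is at most $2^{-j}$. Hence $\mu_{n_k}(B\setminus B_k)\to0$. So the means obtained by conditioning $\mu_{n_k}$ on $B_k^c$ tend to zero on every $B\in\mathcal I$. This contradicts Lemma 2.1.

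(b) Suppose the supremum is $a<1$. By Lemma 3.2 there are means $\mu_n$ bounded by $(1+a)/2$ on $\mathcal K_0\cup\dots\cup\mathcal K_n$. This contradicts (a). ∎

Call $p\in\mathbb D$ *$\mathcal I$-layered* if there are $p_n\in\mathbb D$ and $C_n\in\mathcal I$ with $p=\limsup_np_n$ and $p_n(C_n^c)\to0$. In that case subadditivity gives
$$p(A)>r\ \Longrightarrow\ p_n(A\cap C_n)>r\text{ for infinitely many }n.\tag{1}$$

**Lemma 4.2.** *Let $\mathcal I$ be analytic. If $\sup_{B\in\mathcal I}p(B)=1$ for every $\mathcal I$-layered $p$, then $\mathcal S\le_K\mathcal I$.*

*Proof.* Let $\mathbb G=\{p\in\mathbb D:\sup_{B\in\mathcal I}p(B)=1\}$. It contains all means, because $\mathcal I$ contains all finite sets.

Let $p_n\in\mathbb G$, and choose $C_n\in\mathcal I$ with $p_n(C_n)>1-2^{-n}$. By Lemma 3.1(c) there are $q_n\le p_n$ with $q_n(C_n^c)<2^{-n}$. The functional $\limsup_nq_n$ is $\mathcal I$-layered, so it lies in $\mathbb G$. Hence so does the larger functional $\limsup_np_n$.

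Thus $\mathbb G=\mathbb D$, that is, $\gamma(\mathcal I)=1$. Apply Proposition 3.3. ∎

## 5. Proof of Theorem C

The alternatives exclude each other because $\mathcal S\not\le_K\mathcal Z$. Assume $\mathcal I\not\le_K\mathcal Z$, and write $\mathcal I=\bigcap_r\bigcup_j\mathcal L_{r,j}$ with each $\mathcal L_{r,j}$ closed. By Kwela [Kw], these sets cannot always be chosen hereditary. We get around this with the familiar device of building two sets on alternating intervals.

Let $p$ be $\mathcal I$-layered, with witnesses $p_n$ and $C_n$, and let $\varepsilon>0$. By Lemma 4.2, it suffices to find $X\in\mathcal I$ with $p(X)\ge1-\varepsilon$.

We construct decreasing $q_k\in\mathbb D$, decreasing sets $A_k$, increasing sets $X_k\in\mathcal I$, strictly increasing integers $l_k$, and sets $t_k^0,t_k^1\subseteq l_k$, such that
$$X_k\subseteq A_k\qquad\text{and}\qquad q_k(A_k^c)<\varepsilon.$$
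Start with $q_0=p$, $A_0=\omega$, $l_0=0$ and $X_0=t_0^0=t_0^1=\emptyset$.

Consider stage $k=2r+e$, where $e\in\{0,1\}$. For $B\subseteq\omega$ put $B'=(B\cap A_k)\cup X_k$. For $j\in\omega$, $l>l_k$ and $u\subseteq A_k\cap[l_k,l)$, let
$$\mathcal K(j,l,u)=\{B:\ t_k^e\cup u\cup(T\cap B')\in\mathcal L_{r,j}\text{ for all }T\subseteq\omega\setminus l\}.$$
These countably many sets are closed, and they cover $\mathcal I$. Indeed, for $B\in\mathcal I$ the family $\{t_k^e\cup T:T\subseteq B'\setminus l_k\}$ is a compact subset of $\mathcal I$. By the Baire category theorem, some $\mathcal L_{r,j}$ contains a nonempty basic relatively open subset of this family. That subset determines $l$ and $u$ with $B\in\mathcal K(j,l,u)$.

By Lemma 4.1(b), choose $j,l,u$ and $B\in\mathcal K(j,l,u)$ with $1-q_k(B)<\varepsilon-q_k(A_k^c)$. By Lemma 3.1(c), choose $q_{k+1}\le q_k$ with $q_{k+1}(B^c)=1-q_k(B)$. Put
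$$A_{k+1}=B',\quad l_{k+1}=l,\quad t_{k+1}^e=t_k^e\cup u,\quad t_{k+1}^{1-e}=t_k^{1-e}\cup\bigl(A_k\cap[l_k,l)\bigr).$$
Then $X_k\subseteq A_{k+1}\subseteq A_k$ and $q_{k+1}(A_{k+1}^c)<\varepsilon$. Hence $p(A_{k+1})\ge q_{k+1}(A_{k+1})>1-\varepsilon$. By (1), choose $n_k\ge k$ with $p_{n_k}(A_{k+1}\cap C_{n_k})>1-\varepsilon$, and put
$$X_{k+1}=X_k\cup(A_{k+1}\cap C_{n_k}).$$
This completes the stage.

Let $G^e=\bigcup_kt_k^e$. At stage $k=2r+e$ we ensured that $G^e\cap l_{k+1}=t_k^e\cup u$ and $G^e\setminus l_{k+1}\subseteq A_{k+1}$. So $G^e\in\mathcal L_{r,j}$ for the $j$ chosen at that stage. As this holds for all $r$, both $G^0$ and $G^1$ belong to $\mathcal I$.

The set $X=\bigcup_kX_k$ satisfies $X\subseteq\bigcap_kA_k\subseteq G^0\cup G^1$, so $X\in\mathcal I$. Finally, $p_{n_k}(X)>1-\varepsilon$ for all $k$, so $p(X)\ge1-\varepsilon$. ∎

## 6. The main lemma

**Lemma 6.1.** *Let $\mathcal I$ be an analytic ideal with the Fubini property, and suppose $\mathcal I\not\le_K\mathcal Z$. For all $p\in\mathbb D$ and $\varepsilon>0$ there are sets $D_0\supseteq D_1\supseteq\cdots$ such that:*

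- *$p(D_k)>1-\varepsilon$ for all $k$;*
- *if $T\setminus D_k$ is finite for all $k$, then $T\in\mathcal I$.*

We first find a single finitely additive measure for which many limits of members of $\mathcal I$ are large. These limits may have very small intersections. We then average them, as the Fubini property permits, until they are close enough in $L^2$ for all finite intersections to be large.

*Proof.* Put $\eta=\varepsilon/9$, and fix a continuous surjection $\pi:\omega^\omega\to\mathcal I$. For $s\in\omega^{<\omega}$, let $N_s$ be the set of extensions of $s$ in $\omega^\omega$. Closures of sets $\pi[U]$ are taken in $\mathcal P(\omega)$.

**Step 1: a single measure.** We use a derivative in the style of the Hurewicz-type theorem of Kechris, Louveau and Woodin [KLW]. Define decreasing closed sets $Y_\alpha\subseteq\omega^\omega$ and decreasing $q_\alpha\in\mathbb D$, starting from $\omega^\omega$ and $p$.

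Suppose there are a nonempty relatively open $U\subseteq Y_\alpha$ and $q'\le q_\alpha$ in $\mathbb D$ such that $q'(A)\le1-\eta$ for all $A\in\overline{\pi[U]}$. Then put $Y_{\alpha+1}=Y_\alpha\setminus U$ and $q_{\alpha+1}=q'$. Otherwise stop. At countable limit stages take intersections and infima, using Lemma 3.1(d).

Since $\omega^\omega$ is second countable, the process stops at a countable stage, with a set $Y$ and a functional $q$. If $Y$ were empty, $\mathcal I$ would be covered by countably many compact sets on which $q\le1-\eta$. This contradicts Lemma 4.1(b). So $Y\ne\emptyset$.

Enumerate $\Sigma=\{s:N_s\cap Y\ne\emptyset\}$. For each $s\in\Sigma$ in turn, use the stopping condition and Lemma 3.1(c) to choose
$$A_s\in\overline{\pi[N_s\cap Y]}$$
and to decrease the current functional so that its value at $A_s^c$ is less than $\eta$. Let $q_\infty\in\mathbb D$ be the infimum of these functionals.

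By the Hahn–Banach theorem there is a linear functional $m\le q_\infty$ on $\ell_\infty$. Since $m(x)\le\sup x$ for all $x$, it is positive and $m(1)=1$. Moreover,
$$m\le p,\qquad m(A_s)>1-\eta\quad(s\in\Sigma).$$

**Step 2: a weakly continuous selection.** Regard $m$ as a Radon probability measure on $\beta\omega$, and let $H=L^2(\beta\omega,m)$. For $x\in\ell_\infty$, let $\widehat x\in H$ be the class of its continuous extension, and write $\widehat A$ for $\widehat{1_A}$. The map $x\mapsto\widehat x$ is linear and preserves finite maxima. It need not be continuous for pointwise convergence, and we never assume that it is.

Let $W$ be the weak closure of $\{\widehat{A_s}:s\in\Sigma\}$, with the weak topology. It is bounded and lies in a separable closed subspace of $H$, so it is compact and metrizable. Every $w\in W$ satisfies $\int w\,dm\ge1-\eta$.

The set
$$\{(y,w)\in Y\times W:\ w\text{ is a cluster point of }(\widehat{A_{y|n}})_n\}$$
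is $G_\delta$ and has nonempty compact sections. By Borel uniformization [K, 18.18], it contains the graph of a Borel map $\Phi:Y\to W$. By [K, 8.38], there is a dense $G_\delta$ set $G\subseteq Y$ such that $\Phi|G$ is continuous.

*Claim 1. Let $V$ be open in $G$ and let $y\in V$. There are pairs $(a_j,w_j)$ in the closure of $\{(\pi(y'),\Phi(y')):y'\in V\}$ in $2^\omega\times W$ such that $\widehat{a_j}\to\Phi(y)$ and $w_j\to\Phi(y)$ weakly.*

Choose $n_0<n_1<\cdots$ so that $V_j=N_{y|n_j}\cap G\subseteq V$ and the sets $a_j=A_{y|n_j}$ satisfy $\widehat{a_j}\to\Phi(y)$ weakly. Since $G$ is dense in $Y$, we have $a_j\in\overline{\pi[V_j]}$. By compactness of $W$, there is $w_j$ such that $(a_j,w_j)$ is in the closure of $\{(\pi(y'),\Phi(y')):y'\in V_j\}$. Then $w_j\in\overline{\Phi[V_j]}$, so continuity of $\Phi|G$ at $y$ gives $w_j\to\Phi(y)$ weakly. This proves Claim 1.

**Step 3: averaging.** Let $P(G)$ be the Polish space of Borel probability measures on $G$, with the topology of weak convergence [K, 17.23]. Convex open sets form a base of $P(G)$. For $\nu\in P(G)$, put
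$$b(\nu)(i)=\nu\{y:i\in\pi(y)\}.$$
Each coordinate of $b$ is continuous, because the set on the right is clopen in $G$. The image of $\nu$ under $\pi$ is concentrated on $\mathcal I$. The Fubini property therefore gives
$$\{i:b(\nu)(i)>1/4\}\in\mathcal I\qquad\text{for all }\nu\in P(G).\tag{2}$$

For finitely supported $\nu=\sum_ir_i\delta_{y_i}$, put $\phi(\nu)=\sum_ir_i\Phi(y_i)\in H$. For convex open $U\subseteq P(G)$, let $\Gamma(U)$ be the closure of
$$\{(b(\nu),\phi(\nu)):\nu\in U\text{ finitely supported}\}$$
in the locally convex space $\mathbb R^\omega\times H$, where $H$ carries its *norm* topology. The set $\Gamma(U)\subseteq[0,1]^\omega\times H$ is closed and convex. Hence it remains closed when $H$ is given the weak topology.

*Claim 2. Let $U$ be convex and open, let $\nu\in U$ be finitely supported, and let $\rho>0$. There is $(x,w)\in\Gamma(U)$ with $\|\widehat x-\phi(\nu)\|<\rho$ and $\|w-\phi(\nu)\|<\rho$.*

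Write $\nu=\sum_ir_i\delta_{y_i}$. Choose open neighbourhoods $V_i$ of $y_i$ in $G$ such that $\sum_ir_i\delta_{y_i'}\in U$ whenever $y_i'\in V_i$ for all $i$. Apply Claim 1 to $V_i$ and $y_i$ to get pairs $(a_{i,j},w_{i,j})$. By the weak closedness of $\Gamma(U)$,
$$(x_j,w_j):=\sum_ir_i\,(a_{i,j},w_{i,j})\in\Gamma(U).$$
The pairs $(\widehat{x_j},w_j)$ converge weakly in $H\times H$ to $(\phi(\nu),\phi(\nu))$. By Mazur's lemma, some convex combination of them is within $\rho$ of this limit in norm. The same combination of the pairs $(x_j,w_j)$ lies in $\Gamma(U)$. This proves Claim 2.

**Step 4: a tree of approximations.** Fix a complete compatible metric on $P(G)$, and numbers $\eta_s>0$ for $s\in\omega^{<\omega}$ with $\sum_s\eta_s\le\eta$. We choose convex open sets $U_s\subseteq P(G)$ and finitely supported $\nu_s\in U_s$, and write $\phi_s=\phi(\nu_s)$. Start with $U_\emptyset=P(G)$ and any point mass $\nu_\emptyset$.

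Given $U_s$ and $\nu_s$, use Claim 2 to choose $(x_s,w_s)\in\Gamma(U_s)$ with
$$\|\widehat{x_s}-\phi_s\|<\eta_s,\qquad\|w_s-\phi_s\|<\eta_s.\tag{3}$$
Put $E_s=\{i:x_s(i)\ge1/2\}$. By the definition of $\Gamma(U_s)$, for each $n$ there is a finitely supported $\nu_{s^\frown n}\in U_s$ such that $b(\nu_{s^\frown n})>1/4$ on the finite set $E_s\cap n$ and
$$\|\phi_{s^\frown n}-w_s\|<\eta_{s^\frown n}.\tag{4}$$
Choose a convex open neighbourhood $U_{s^\frown n}$ of $\nu_{s^\frown n}$, of diameter at most $2^{-|s|}$ and with closure contained in $U_s$, such that
$$b(\nu)>1/4\text{ on }E_s\cap n\quad\text{for all }\nu\in U_{s^\frown n}.\tag{5}$$

Finally, enumerate $\omega^{<\omega}$ as $s_0,s_1,\dots$ and put $D_k=E_{s_0}\cap\dots\cap E_{s_k}$.

**Step 5: the sets $D_k$ are large.** By (3) and (4), the series
$$h=\sum_s\bigl(|\widehat{x_s}-\phi_s|+|w_s-\phi_s|\bigr)+\sum_{s,n}|\phi_{s^\frown n}-w_s|$$
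converges in $H$, and $\|h\|\le3\eta$. For each $s$,
$$\widehat{x_s}-\phi_\emptyset=(\widehat{x_s}-\phi_s)+\sum_{j<|s|}\bigl((\phi_{s|(j+1)}-w_{s|j})+(w_{s|j}-\phi_{s|j})\bigr).$$
Hence $\widehat{x_s}\ge\phi_\emptyset-h$ almost everywhere. Since $1_{D_k^c}\le2\max_{j\le k}(1-x_{s_j})$ and $\phi_\emptyset\in W$, we get
$$m(D_k^c)\le2\int(1-\phi_\emptyset+h)\,dm\le2(\eta+3\eta)<\varepsilon.$$
Thus $p(D_k)\ge m(D_k)>1-\varepsilon$.

**Step 6: pseudointersections lie in $\mathcal I$.** For $z\in\omega^\omega$, completeness gives a measure in $\bigcap_kU_{z|k}$. Applying (2) and (5) to this measure shows that
$$B_z:=\bigcup_k\bigl(E_{z|k}\cap z(k)\bigr)\in\mathcal I.$$

Suppose $T\setminus D_k$ is finite for every $k$. Then $T\setminus E_s$ is finite for every $s$. Put $n_0=0$. Choose $n_{k+1}>n_k$ so that $T\setminus n_{k+1}\subseteq E_s$ for each of the finitely many strictly increasing sequences $s$ with entries at most $n_k$, including the empty one.

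For $e\in\{0,1\}$, let $z_e(k)=n_{2k+2+e}$. The entries of $z_e|k$ are at most $n_{2k+e}$, so
$$T\cap[n_{2k+1+e},\,n_{2k+2+e})\subseteq E_{z_e|k}\cap z_e(k).$$
Therefore $T\setminus n_1\subseteq B_{z_0}\cup B_{z_1}$, and $T\in\mathcal I$. ∎

## 7. Proofs of Theorems A and B

**Proof of Theorem A.** Suppose all three alternatives fail. By Lemma 2.2, $\mathcal I$ has the Fubini property.

Let $p$ be $\mathcal I$-layered, with witnesses $p_n$ and $C_n$, and let $\varepsilon>0$. Take the sets $D_k$ from Lemma 6.1. By (1), choose $n_k\ge k$ such that $X_k=D_k\cap C_{n_k}$ satisfies $p_{n_k}(X_k)>1-\varepsilon$. Each $X_k$ belongs to $\mathcal I$, and $X=\bigcup_kX_k$ satisfies $p(X)\ge1-\varepsilon$.

Suppose $T\subseteq X$ meets each $X_k$ in a finite set. Then $T\setminus D_k\subseteq T\cap\bigcup_{j<k}X_j$ is finite for every $k$, so $T\in\mathcal I$. If $X\notin\mathcal I$, Lemma 2.3 would give alternative 3. Hence $X\in\mathcal I$.

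Thus $\sup_{B\in\mathcal I}p(B)=1$ for every $\mathcal I$-layered $p$. Lemma 4.2 gives $\mathcal S\le_K\mathcal I$, a contradiction. ∎

For Theorem B we use the theorem of Debs and Saint Raymond [DS] that every free $\mathbf\Pi^0_4$ filter has rank 1. In terms of ideals, it says that every $\mathbf\Pi^0_4$ ideal is contained in an $F_\sigma$ set disjoint from its dual filter. It has the following known consequence.

**Lemma 7.1.** *No restriction of a $\mathbf\Pi^0_4$ ideal is above $\mathrm{Fin}\times\mathrm{Fin}$.*

*Proof.* Restrictions of $\mathbf\Pi^0_4$ ideals are $\mathbf\Pi^0_4$. So suppose that $\mathcal J$ is a $\mathbf\Pi^0_4$ ideal on $\omega$ above $\mathrm{Fin}\times\mathrm{Fin}$. Write $\omega=\bigcup_kX_k$ as in Lemma 2.3; we may take the $X_k$ increasing. Cover $\mathcal J$ by compact sets $\mathcal K_k$ disjoint from its dual filter.

No member of $\mathcal K_k$ contains $X_k^c$. By compactness, some finite $F_k\subseteq X_k^c$ is contained in no member of $\mathcal K_k$. The set $\bigcup_kF_k$ meets every $X_k$ in a finite set, so it belongs to $\mathcal J$. But it belongs to no $\mathcal K_k$, a contradiction. ∎

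**Proof of Theorem B.** By [FT, Theorem 9.1], $\mathcal I$ is an intersection of matrix ideals if and only if all its restrictions are below $\mathcal Z$. If this holds, no restriction is above $\mathcal S$ or $\mathrm{Fin}\times\mathrm{Fin}$, since neither of these ideals is below $\mathcal Z$. For the converse, apply Theorem A to each restriction of $\mathcal I$.

The statement about $\mathbf\Pi^0_4$ ideals follows from Lemma 7.1. Finally, $\mathrm{Fin}\times\mathrm{Fin}$ is $\mathbf\Sigma^0_4$ and is not below $\mathcal Z$. It is an iterated matrix ideal, so by Theorem D none of its restrictions is above $\mathcal S$. ∎

## 8. Sharpness and consequences

**Both obstructions are needed.** In Theorem A, the ideal $\mathcal S$ satisfies only alternative 2, and $\mathrm{Fin}\times\mathrm{Fin}$ satisfies only alternative 3.

**Restrictions are needed.** There is a Borel ideal that is not below $\mathcal Z$, not above $\mathcal S$, and not above $\mathrm{Fin}\times\mathrm{Fin}$. To see this, transfer $\mathcal S$ to $\omega$. Let $\mathcal J_1$ be the $F_\sigma$ ideal of subsets of $\omega\times\omega$ whose first projection lies in $\mathcal S$. Let $\mathcal J_2=\mathrm{Fin}\times\mathrm{Fin}$ and $\mathcal J=\mathcal J_1\cap\mathcal J_2$.

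Since $\mathcal J\subseteq\mathcal J_2$, the ideal $\mathcal J$ is not above $\mathcal S$. Since $\mathcal J\subseteq\mathcal J_1$, it is not above $\mathrm{Fin}\times\mathrm{Fin}$. Neither $\mathcal J_1$, which is above $\mathcal S$, nor $\mathcal J_2$ is below $\mathcal Z$. Given means $\mu_n$, apply Lemma 4.1(a) first to $\mathcal J_1$ and then, along a subsequence, to $\mathcal J_2$. We obtain $B_1\in\mathcal J_1$ and $B_2\in\mathcal J_2$ such that both $\mu_n(B_1)$ and $\mu_n(B_2)$ exceed $3/4$ for infinitely many $n$. Then $B_1\cap B_2\in\mathcal J$ and $\mu_n(B_1\cap B_2)\not\to0$. By Lemma 2.1, $\mathcal J\not\le_K\mathcal Z$.

We do not know whether Theorem C extends to all $\mathbf\Pi^0_4$ ideals.

Martínez, Meza-Alcántara and Uzcátegui [MMU] asked how $\mathcal S$ is related to pathological $F_\sigma$ ideals. Theorem B and [L, Theorem 1.2] give the following answer for the Katětov order.

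**Corollary 8.1.** *An $F_\sigma$ ideal is pathological if and only if one of its restrictions is above $\mathcal S$.*

For example, [FT, Section 12] leaves open whether the Folkman ideal is nonpathological. This $F_\sigma$ ideal consists of the sets that do not contain all nonempty subset sums of arbitrarily large finite sets. Following Erdős [E], choose $t\in[0,1]$ uniformly and let $R_t=\{n:nt\bmod1\in(1/3,2/3)\}$. The set $R_t$ is sum-free, so it belongs to the Folkman ideal, and it contains each $n\ge1$ with probability $1/3$. By Lemma 2.2 and Corollary 8.1, the Folkman ideal is pathological.

Finally, let $X(\mathcal I)=\omega\cup\{\infty\}$, where the points of $\omega$ are isolated and the neighbourhoods of $\infty$ are the complements of members of $\mathcal I$. Marciszewski and Sobota [MS, Theorem C] proved that this space has the bounded Josefson–Nissenzweig property if and only if $\mathcal I\le_K\mathcal Z$. Our Theorem C therefore gives the following.

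**Corollary 8.2.** *For an $F_{\sigma\delta}$ ideal $\mathcal I$, the space $X(\mathcal I)$ has the bounded Josefson–Nissenzweig property if and only if $\mathcal S\not\le_K\mathcal I$.*

## References

[DS] G. Debs, J. Saint Raymond, *Filter descriptive classes of Borel functions*, Fund. Math. 204 (2009), 189–213.

[E] P. Erdős, *Extremal problems in number theory*, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 181–189.

[FT] R. Filipów, J. Tryba, *Path of pathology*, arXiv:2501.00503.

[H] M. Hrušák, *Katětov order on Borel ideals*, Arch. Math. Logic 56 (2017), 831–847.

[HM] M. Hrušák, D. Meza-Alcántara, *Katětov order, Fubini property and Hausdorff ultrafilters*, Rend. Istit. Mat. Univ. Trieste 44 (2012), 503–511.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KLW] A. S. Kechris, A. Louveau, W. H. Woodin, *The structure of σ-ideals of compact sets*, Trans. Amer. Math. Soc. 301 (1987), 263–288.

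[Kw] A. Kwela, *On Farah ideals and beyond*, arXiv:2611.03432.

[L] P. Leonetti, *Nonpathological submeasures and $F_\sigma$ ideals*, arXiv:2611.02266.

[MMU] J. Martínez, D. Meza-Alcántara, C. Uzcátegui, *Pathology of submeasures and $F_\sigma$ ideals*, arXiv:2211.01544.

[MS] W. Marciszewski, D. Sobota, *The Josefson–Nissenzweig theorem and filters on $\omega$*, arXiv:2204.01557.

[S] S. Solecki, *Filters and sequences*, Fund. Math. 163 (2000), 215–228.

[T] J. Tryba, *Connections between matrix summability ideals and nonpathological analytic P-ideals*, Fund. Math. 265 (2024), 1–13.
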